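\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,booktabs,tabularx}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\so}{\mathfrak{so}(3)}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ham}{\operatorname{Ham}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}

\title{\textbf{Logarithmic Signatures of Bounded-Variation Paths\\ and Nonlinear Differential Equations}}
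\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The logarithmic signature turns a controlled differential equation into a formal autonomous vector field, the Chen--Strichartz series. We determine the bounded-variation paths for which this series converges on nonlinear equations. If the signature is conjugate to that of a line, the series converges for all small analytic vector fields. For every other path it has radius of convergence zero for almost every polynomial system of any fixed degree $D\geq2$ in any dimension $k\geq2$. Up to geometric factors, its terms reach the size $n!$ if the path is not closed, and $\sqrt{n!}$ if it is a loop with nonzero area. Moreover, the solution maps of small quadratic systems in the plane have no autonomous generators that depend continuously on the system. The proof perturbs the rolling of a sphere at a rational angle. It also gives a new proof of the modified Lyons--Sidorova conjecture.
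\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The logarithmic signature as a vector field}

Let $V$ be a finite-dimensional real vector space and $\gamma:[0,T]\to V$ a continuous path of bounded variation. Its signature, logarithmic signature and increment are
\[
g=S(\gamma)=\sum_{n\geq0}g_n,\qquad l=\log g=\sum_{n\geq1}l_n,\qquad v=l_1=\gamma_T-\gamma_0,
\]
where $g_0=1$ and $g_n=\int_{0<t_1<\dots<t_n<T}\dd\gamma_{t_1}\otimes\dots\otimes\dd\gamma_{t_n}$.

A \emph{system} is a linear map $f$ from $V$ to the vector fields on an open subset of $\R^k$. It defines the equation
\[
\dd y_t=f(\dd\gamma_t)(y_t),
\]
whose solution map $y_0\mapsto y_T$ we denote by $\phi_f$. Regard vector fields as differential operators, and let $f^{(n)}$ be the multiplicative extension of $f$ to $V^{\otimes n}$. Since $l_n$ is a Lie polynomial, $Z_n(f)=f^{(n)}(l_n)$ is a vector field. The \emph{Chen--Strichartz series} \cite{Chen,Str}
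\begin{equation}\label{eq:CS}
\sum_{n\geq1}\eps^nZ_n(f)
\end{equation}
is the formal vector field whose time-one map is $\phi_{\eps f}$. Its truncations define the log-ODE method. For a path with steps parallel to the axes, it is the modified equation of a splitting method.

Lyons and Sidorova \cite{LS} studied the radius of convergence $R(l)$ of $\sum\eps^n\|l_n\|$ with this application in view: they wanted an autonomous vector field that generates the solution map of a driven equation. They showed that $R(l)>0$ and conjectured that only lines have $R(l)=\infty$. Boedihardjo, Geng and Wang \cite{BGW} observed that conjugates of lines must be allowed. Boguslavskaya \cite{Bog} proved the conjecture in this modified form.

These results concern linear equations, for which \eqref{eq:CS} always converges when $\eps$ is small. For nonlinear equations, brackets of length $n$ can have size $n!$, so the definition of $R(l)$ gives no convergence statement at all. It is noted in \cite[\S1.1]{BGW} that no precise link between the two problems was known. We settle the nonlinear problem, path by path, in all dimensions $k\geq2$.

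\subsection{Why conjugates of lines are exceptional}

We say that $\gamma$ is \emph{conjugate to a line} if $g=ae^va^{-1}$, where $a$ is the signature of a bounded-variation path $\alpha$. This includes the case $g=1$. For such a path, $\phi_f$ is the time-one map of $f(v)$ after the change of variables produced by $\alpha$. It is therefore generated by an autonomous field.

For other paths there is a dynamical obstruction. If a periodic point of a time-one map is not a fixed point, then it lies on a closed orbit of the flow, and that orbit consists of periodic points. A perturbation of a rational rotation can thus stay autonomous only if it affects all points of each invariant circle in the same way. We shall show that this symmetry forces the path to be conjugate to a line.

\subsection{Main results}

Let $\cP_{k,D}$ be the finite-dimensional space of systems on $\R^k$ whose vector fields are polynomial of degree at most $D$.

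\begin{theorem}[Classification for nonlinear equations]\label{thm:main}
Let $\gamma:[0,T]\to V$ be continuous and of bounded variation.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Suppose that $\gamma$ is conjugate to a line, and let $f$ be real-analytic near $y_0$. For small $|\eps|$, the series \eqref{eq:CS} converges uniformly near $y_0$, and the time-one map of its sum is $\phi_{\eps f}$.
\item Suppose that $\gamma$ is not conjugate to a line. Let $k\geq2$, $D\geq2$ and $y_0\in\R^k$. For all $f\in\cP_{k,D}$ outside a set that is both Lebesgue-null and meagre, the series \eqref{eq:CS} diverges at $y_0$ for every $\eps\neq0$.
\end{enumerate}
\end{theorem}

The condition $D\geq2$ is necessary, because affine vector fields form a finite-dimensional Lie algebra and $R(l)>0$.

The divergence can be measured. If $g\neq1$, put
\[
m=\min\{n:l_n\neq0\},\qquad
m_*=\min\{n:\Phi^{(n)}(l_n)\neq0\text{ for some linear }\Phi:V\to\so\}.
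\]
Then $m\leq m_*$, and $m_*<\infty$ by Proposition~\ref{prop:faithful}. A path that is not closed has $m=m_*=1$. A loop with nonzero area tensor $l_2$ has $m=m_*=2$: project onto a plane in which the area is nonzero, and send a basis to two noncommuting elements of $\so$.

\begin{theorem}[Rate of divergence]\label{thm:rate}
Suppose that $\gamma$ is not conjugate to a line. Let $k\geq2$, $D\geq2$ and $y_0\in\R^k$. For Lebesgue-almost every $f\in\cP_{k,D}$,
\[
\limsup_{n\to\infty}\left(\frac{|Z_n(f)(y_0)|}{(n!)^{1/m_*}}\right)^{1/n}>0,
\qquad
\limsup_{n\to\infty}\left(\frac{|Z_n(f)(y_0)|}{(n!)^{1/m}}\right)^{1/n}<\infty.
\]
\end{theorem}

One might hope to replace the sum of \eqref{eq:CS} by some resummation. The next result excludes every procedure that depends continuously on the equation.

\begin{theorem}[No continuous logarithm]\label{thm:nolog}
Suppose that $\gamma$ is not conjugate to a line, and let $B\subset\R^2$ be a closed disc centred at $0$. Let $\mathcal U$ be a neighbourhood of $0$ in $\cP_{2,2}$. There is no continuous map
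\[
\mathcal U\to C^1(B;\R^2),\qquad f\mapsto Y_f,\qquad Y_0=0,
\]
such that the time-one map of $Y_f$ is defined and equal to $\phi_f$ on $\frac12B$ for every $f\in\mathcal U$.
\end{theorem}

\begin{corollary}[Splitting methods]\label{cor:splitting}
Fix a method that composes the flows of $\eps a_1f_1,\eps b_1f_2,\dots,\eps a_sf_1,\eps b_sf_2$, with real coefficients satisfying $\sum a_i=\sum b_i=1$. Let $k,D\geq2$ and $y_0\in\R^k$. For almost every pair $(f_1,f_2)$ of polynomial vector fields of degree at most $D$ on $\R^k$, the terms $Z_n$ of its modified vector field satisfy
\[
0<\limsup_{n\to\infty}\bigl(|Z_n(y_0)|/n!\bigr)^{1/n}<\infty.
\]
\end{corollary}

\subsection{Comparison with earlier work}

Table~\ref{tab:comparison} separates the new statements from the known ones. The main difficulty is that the path is fixed and arbitrary, while the test equations come from one finite-dimensional family. Quadratic systems in the plane must detect every path that is not conjugate to a line, however many of its low-order iterated integrals agree with those of a line.

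\begin{table}[ht]
\centering\footnotesize
\caption{Comparison with earlier results.}\label{tab:comparison}
\renewcommand{\arraystretch}{1.2}
\begin{tabularx}{\textwidth}{@{}p{0.19\textwidth}XX@{}}
\toprule
Issue & Earlier work & Present paper\\
\midrule
Linear equations & $R(l)=\infty$ exactly for conjugates of lines \cite{BGW,Bog}. & Necessity is reproved in Remark~\ref{rem:linear}; the statement is not new.\\
Nonlinear equations & Divergence in particular examples \cite{BLM}, \cite[Ch.~IX]{HLW}. & All bounded-variation paths are classified, with divergence for almost every polynomial system.\\
Size of the terms & Upper bounds in averaging and backward error analysis \cite{Nei,BG}. & A lower bound for every path not conjugate to a line, matching when $m=m_*$.\\
Existence of a generator & Generic diffeomorphisms do not embed in flows \cite{Pal}. & No continuous generator for a fixed path and small planar quadratic systems.\\
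\bottomrule
\end{tabularx}
\end{table}

Several ideas are borrowed. Resonances give integral identities in \cite{BGW}, and \cite{Bog} uses rational resonances together with concatenation powers of the path. Our resonance identity is a subharmonic Melnikov condition \cite[Ch.~4]{GH}. The use of polynomial inequalities to pass from one divergent series to almost all of them follows P\'erez-Marco \cite{PM}. Section~\ref{sec:faithful} builds on the hyperbolic development of Hambly and Lyons \cite{HL}. It is close in spirit to de Branges's uniqueness theorem \cite{dB} and to recent work on the length conjecture \cite{Med}, and we claim no priority for it.

\subsection{Proof architecture}

The proof has four steps.
\begin{enumerate}
\item Section~\ref{sec:faithful} shows that the developments of a path in $SO(3)$ determine its signature.
\item Section~\ref{sec:rigidity} states a resonance identity for these developments. It equates a measure on a curve with a measure spread over a surface. Comparing their absolutely continuous parts shows that the path is conjugate to a line.
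\item Section~\ref{sec:growth} derives the identity from a growth bound on \eqref{eq:CS}. Rotations act on the projective plane by quadratic vector fields, and projective changes of coordinates turn quadratic perturbations into a family that spans all polynomial ones.
\item Section~\ref{sec:continuous} derives the same identity from a continuous logarithm.
\end{enumerate}
Section~\ref{sec:proof} assembles the theorems.

\section{Notation and preliminary material}

\subsection{Paths and solution maps}

We give $V$ a Euclidean norm and parametrise nonconstant paths by arc length. Put $S_t=S(\gamma|_{[0,t]})$. The letter $C$ denotes constants that may change from line to line.

If $f$ is holomorphic near $y_0$, Picard iteration shows that $\phi_{\eps f}(y)$ is holomorphic in $(\eps,y)$ near $(0,y_0)$. For holomorphic $u$, its Taylor expansion in $\eps$ gives
\begin{equation}\label{eq:fliess}
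u\circ\phi_{\eps f}=\sum_{n\geq0}\eps^nf^{(n)}(g_n)u .
\end{equation}
Composition with $\phi_{\eps f}$ is therefore the formal exponential of \eqref{eq:CS}. The field $Z_n(f)$ is a homogeneous polynomial of degree $n$ in $f$. Its value at a point depends only on the $(n-1)$-jet of $f$ there, and $Z_n(a^*f)=a^*Z_n(f)$ for any change of coordinates $a$.

\subsection{Rolling developments and spherical harmonics}

Matrices act on row vectors from the right. For $A\in\so$, define $\omega(A)\in\R^3$ by $yA=\omega(A)\times y$, and put $\langle A,A'\rangle=\omega(A)\cdot\omega(A')$. Note that $\omega(G^{-1}AG)=\omega(A)G$ for $G\in SO(3)$.

For a linear map $\Phi:V\to\so$ and $\eps\in\C$, let $G_t=G_t(\eps)$ solve
\[
\dd G_t=\eps\,G_t\Phi(\dd\gamma_t),\qquad G_0=I.
\]
It is entire and of exponential type in $\eps$. We write $\Phi(g)=G_T(1)$, and likewise for other signatures. For small $\eps$, set
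\[
\Omega(\eps)=\log G_T(\eps)=\sum_{n\geq1}\eps^n\Phi^{(n)}(l_n).
\]
For small $\eps>0$, the angle of the rotation $G_T(\eps)$ is $\theta(\eps)=|\Omega(\eps)|$.

Let $\cH_N$ be the space of complex homogeneous harmonic polynomials of degree $N$ on $\R^3$, with the supremum norm on $S^2$. Put $\varrho(G)h=h(\cdot\,G)$. We use the following standard facts.
\begin{itemize}
\item Every polynomial on $S^2$ is a finite sum of such harmonics.
\item $\cH_N$ is spanned by the powers $(\zeta\cdot y)^N$ with $\zeta\in\C^3$ and $\zeta\cdot\zeta=0$.
\item If $0\neq\Omega\in\so$ and $\theta=|\Omega|$, then $\cH_N$ is a direct sum of lines indexed by $-N\leq j\leq N$, and $\varrho(e^{s\Omega})$ acts on the $j$th line by $e^{ijs\theta}$. We call $j$ the \emph{weight}.
\item On the unit ball of $\C^3$, every $h\in\cH_N$ satisfies $|h|\leq C^N\|h\|$.
\end{itemize}
We write $\Ham(h)$ for the Hamiltonian vector field of $h$ with respect to the round area form. Rotations preserve that form, so $G^*\Ham(h)=\Ham(\varrho(G)h)$.

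\subsection{The projective chart}

Identify $y\in\R^2$ with $(y,1)/\sqrt{1+|y|^2}\in S^2$, so that $y=0$ is the north pole. A $3\times3$ matrix $A$ with $(y,1)A=(b(y),c(y))$ induces the vector field $X_A(y)=b(y)-c(y)y$, which has degree at most two. Thus every $\Phi:V\to\so$ defines a system $X_\Phi\in\cP_{2,2}$, with trajectories $t\mapsto yG_t(1)$.

For $\lambda\in\C^2$ and $p\in\{1,y_1\}$, define
\[
a_\lambda(y)=\frac{y}{1-\lambda\cdot y},\qquad
W_{p,\lambda}(y)=\frac{p(y)\,\lambda^\perp}{1-\lambda\cdot y},
\]
where $\lambda^\perp=(-\lambda_2,\lambda_1)$. Similarly, put $\nabla^\perp=(-\partial_2,\partial_1)$. The map $a_\lambda$ is projective, fixes $0$ and has derivative $I$ there.

\begin{lemma}[Generation from quadratic fields]\label{lem:generation}
\begin{enumerate}[label=\textup{(\alph*)}]
\item The fields $a_{\lambda*}X_A$ and $a_{\lambda*}W_{p,\lambda}$ have degree at most two, and their coefficients are polynomial in $\lambda$.
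\item For a multi-index $\alpha\neq0$, the coefficient of $\lambda^\alpha$ in $W_{p,\lambda}$ is $c_\alpha\,p\,\nabla^\perp y^\alpha$, where $c_\alpha\geq1/|\alpha|$.
\item Every monomial vector field of degree $r$ is a linear combination of at most two fields $p\,\nabla^\perp y^\alpha$ with $|\alpha|\leq r+1$. The coefficients have modulus at most $r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $a_{\lambda*}X_A$ is induced by a conjugate of $A$. Since $\lambda\cdot\lambda^\perp=0$, we have $Da_\lambda(y)\lambda^\perp=\lambda^\perp/(1-\lambda\cdot y)$. In the coordinate $y'=a_\lambda(y)$, the two fields $W_{p,\lambda}$ therefore become $(1+\lambda\cdot y')^2\lambda^\perp$ and $y_1'(1+\lambda\cdot y')\lambda^\perp$. This proves (a).

We have $W_{p,\lambda}=-p\,\nabla^\perp\log(1-\lambda\cdot y)$, which gives (b) with $c_\alpha=(|\alpha|-1)!/\alpha!$.

Part (c) follows from the identities
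\begin{align*}
y_1^{a-1}y_2^b\,\partial_2&=\nabla^\perp(y_1^ay_2^b)-y_1\nabla^\perp(y_1^{a-1}y_2^b)&&(a\geq1,\ b\geq0),\\
b\,y_1^ay_2^{b-1}\,\partial_1&=(a-1)\nabla^\perp(y_1^ay_2^b)-a\,y_1\nabla^\perp(y_1^{a-1}y_2^b)&&(a\geq0,\ b\geq1).\qedhere
\end{align*}
\end{proof}

\subsection{External inputs}

Besides Chen's theorem that $l_n$ is a Lie polynomial \cite{Chen}, we use the following results. The classification in \cite{Bog} is not used.
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item \textbf{Tree-like paths.} If a bounded-variation path is the composition of a continuous loop in a real tree with a continuous map into $V$, then its signature is $1$ \cite[Theorem~1.1]{BGLY}; see also \cite{HL}.
\item \textbf{The four-point condition.} Hyperbolic space $SL_2(\C)/SU(2)$ has distance $d(U,U')=2\log\|U^{-1}U'\|$. For an absolute constant $c$, it satisfies
\[
d(x_1,x_2)+d(x_3,x_4)\leq\max\{d(x_1,x_3)+d(x_2,x_4),\ d(x_1,x_4)+d(x_2,x_3)\}+c
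\]
\cite[Ch.~III.H]{BH}. A connected metric space satisfying this inequality with $c=0$ is a real tree \cite[Ch.~3]{Ev}.
\item \textbf{The area formula.} If $\Psi$ is a Lipschitz map from a rectangle to $S^2$ and $A$ is measurable, then $\int_AJ\Psi=\int_{S^2}\#(A\cap\Psi^{-1}(p))\dd p$, where $J\Psi$ is the absolute Jacobian \cite[Ch.~3]{EG}.
\item \textbf{The Bernstein--Walsh inequality.} Let $E\subset\R^M$ be compact with positive Lebesgue measure. There is $C$ such that every polynomial $P$ of degree at most $n$ satisfies $|P|\leq C^n\sup_E|P|$ on the unit ball of $\C^M$ \cite[Ch.~5]{Kl}.
\end{enumerate}

\section{Rolling developments determine the signature}\label{sec:faithful}

\begin{proposition}\label{prop:faithful}
Let $\beta$ be a continuous bounded-variation path in $V$. If $\Phi(S(\beta))=I$ for every linear $\Phi:V\to\so$, then $S(\beta)=1$.
\end{proposition}

\begin{proof}
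Assume that $\beta$ is nonconstant and parametrised by arc length on $[0,L]$. Identify $\so$ with $\mathfrak{su}(2)$. The endpoint of the development in $SU(2)$ is $\pm I$ and depends continuously on $\Phi$, so it is always $I$.

\emph{Step 1: a generic projection.} Call a time $u$ \emph{good} for $\Phi$ if $\Phi(\dot\beta_u)$ exists and is nonzero, and
\[
\Phi(\beta_{u'})=\Phi(\beta_u)\quad\Longrightarrow\quad\beta_{u'}=\beta_u\qquad(0\leq u'\leq L).
\]
Fix $u$ with $|\dot\beta_u|=1$. We claim that $u$ is good for almost every $\Phi$. The first condition is clear. For the second, restrict $\Phi$ to a bounded set and fix $\eta>0$. The vectors $\beta_{u'}-\beta_u$ of norm at least $\eta$ are covered by $O(1/\delta)$ balls of radius $\delta$ centred at such vectors. If $\Phi$ annihilates a vector in the ball with centre $w$, then $|\Phi(w)|=O(\delta)$. This confines $\Phi$ to a set of measure $O(\delta^3)$. The exceptional set thus has measure $O(\delta^2)$ for every $\delta$, and the claim follows. By Fubini's theorem we may fix one $\Phi$ for which almost every time is good.

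\emph{Step 2: a tree.} Let $U_t(z)\in SL_2(\C)$ be the development of $z\Phi$ along $\beta|_{[0,t]}$, and put $U_{s,t}=U_s^{-1}U_t$. The function $\log\|U_{s,t}(z)\|$ is continuous, nonnegative and subharmonic. It vanishes for real $z$ and is at most $C|t-s||z|$. Lemma~\ref{lem:halfplane} gives a number $\tau(s,t)\leq2C|t-s|$ such that
\[
\log\|U_{s,t}(z)\|\leq\tau(s,t)\operatorname{Im}z\quad(\operatorname{Im}z\geq0),
\qquad
\frac{\log\|U_{s,t}(re^{i\vartheta})\|}{r}\to\tau(s,t)\sin\vartheta
\]
in measure on $(0,\pi)$ as $r\to\infty$.

Given four times, we can choose a sequence of radii and one angle $\vartheta\in(0,\pi)$ along which this convergence holds for all six pairs. Divide the inequality in (E2) by $r$ and pass to the limit. We find that $\tau$ is a pseudometric satisfying the four-point condition with $c=0$. The quotient $\mathcal T=[0,L]/\{\tau=0\}$ is therefore a real tree. The quotient map $\pi$ is Lipschitz, and $\pi(0)=\pi(L)$ because $U_L\equiv I$.

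Suppose that $\pi(s)=\pi(t)$. Then $U_{s,t}$ is bounded in the upper half-plane. The identity $U_{s,t}(\bar z)^*U_{s,t}(z)=I$ and the equality $\|U^{-1}\|=\|U\|$ in $SL_2(\C)$ show that it is bounded in $\C$. It is therefore constant. Its derivative at $z=0$ gives $\Phi(\beta_s)=\Phi(\beta_t)$.

\emph{Step 3: removing the projection.} Let $s<t$ and $\pi(s)=\pi(t)$. We show that $\beta_s=\beta_t$. On the closed set $F=\{u\in[s,t]:\pi(u)=\pi(s)\}$, the path $\Phi(\beta)$ is constant. Its derivative vanishes almost everywhere on $F$, so $F$ is null by Step~1.

Let $(a,b)$ be a component of $[s,t]\setminus F$, and pick $c\in(a,b)$. Every interior point $x$ of the arc from $\pi(s)$ to $\pi(c)$ is attained at a time $u\in(a,c)$ and at a time $u'\in(c,b)$. The times that are not good have an image of length zero in $\mathcal T$. We may therefore let $x\to\pi(s)$ through points for which $u$ is good. Then $\beta_u=\beta_{u'}$, while $u\to a$ and $u'\to b$. Hence $\beta_a=\beta_b$. Summing over the components and using absolute continuity gives $\beta_s=\beta_t$.

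Thus $\beta$ factors through the loop $\pi$. The induced map on $\mathcal T$ is continuous, because $\pi$ is a continuous surjection from a compact space to a metric space. By (E1), $S(\beta)=1$.
\end{proof}

\section{Resonant rigidity}\label{sec:rigidity}

\subsection{The resonance identity}

Fix $\Phi:V\to\so$. Call a small $\eps>0$ \emph{resonant} if $0\neq\theta(\eps)\in2\pi\Q$. Choose $q\geq1$ with $G_T^q=I$. Extend $\dot\gamma$ periodically, so that $G_{t+T}=G_TG_t$. For a function $h$ on $S^2$, put
\[
M_h(y)=\int_0^{qT}h(yG_t)\dd\gamma_t .
\]
The \emph{resonance identity} is the statement
\begin{equation}\label{eq:R}
M_h(ye^{s\Omega})=M_h(y)\qquad\text{for all polynomials $h$, all $y\in S^2$ and all $s\in\R$.}
\end{equation}

There is an equivalent form in terms of weights. For $\xi\in V^*$, define an operator on $\cH_N$ by
\[
K_\xi(\eps)=\int_0^T\varrho(G_t(\eps))\,\xi(\dd\gamma_t).
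\]
Then $\xi(M_h)=\sum_{r=0}^{q-1}\varrho(G_T^r)K_\xi h$. This sum retains exactly the weights $j$ with $j\theta\in2\pi\Z$. Hence \eqref{eq:R} is equivalent to the following condition:
\begin{equation}\label{eq:R'}
\text{for all $\xi$, $N$ and $h\in\cH_N$, the weight-$j$ part of $K_\xi h$ is zero if $0\neq j\theta\in2\pi\Z$.}
\end{equation}

\begin{definition}
The map $\Phi$ is \emph{balanced} if there is $\eps_1>0$ such that \eqref{eq:R} holds for every resonant $\eps\in(0,\eps_1)$.
\end{definition}

\subsection{Times at which the motion is axial}

Put $\Omega_t=G_t^{-1}\Omega G_t$. This is a $T$-periodic function of $t$. Define
\[
E(\eps)=\{t\in[0,T]:\dot\gamma_t\text{ exists and }[\Phi(\dot\gamma_t),\Omega_t(\eps)]=0\}.
\]
At these times the instantaneous axis of rotation agrees with the transported axis of $G_T$. The next lemma is the central step of the proof.

\begin{lemma}\label{lem:axial}
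If $\eps$ is resonant and \eqref{eq:R} holds, then $|\theta'(\eps)|\leq\|\Phi\|\,|E(\eps)|$.
\end{lemma}

\begin{proof}
Let $n=\omega(\Omega)/\theta$, and choose $y\in S^2$ with $0<y\cdot n<1$. Consider the Lipschitz map
\[
\Psi:[0,q]\times[0,qT]\to S^2,\qquad\Psi(s,t)=ye^{s\Omega}G_t .
\]
Its partial derivatives are $\Psi\Omega_t$ and $\eps\Psi\Phi(\dot\gamma_t)$. Therefore
\[
J\Psi(s,t)=\eps\,|w_t\cdot\Psi(s,t)|,\qquad w_t=\omega(\Omega_t)\times\omega(\Phi(\dot\gamma_t)).
\]
Let $\widetilde E\subset[0,qT]$ be the periodic extension of $E(\eps)$. For $t\in\widetilde E$, the Jacobian is zero. For almost every other $t$, the vector $w_t$ is nonzero and orthogonal to $nG_t$. The curve $s\mapsto\Psi(s,t)$ is a circle of positive radius about the axis $nG_t$. So $w_t\cdot\Psi(s,t)$ is a nonzero sinusoid in $s$, and it has only finitely many zeros in $[0,q]$.

Let $\mu_1$ and $\mu_2$ be the images under $\Psi$ of the $V$-valued measure $\dd s\dd\gamma_t$, restricted to $t\in\widetilde E$ and to $t\notin\widetilde E$ respectively. By (E3), $\mu_1$ is carried by a set of area zero. Also by (E3), $\mu_2$ is absolutely continuous with respect to area.

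Now integrate \eqref{eq:R} over $s\in[0,q]$. Polynomials are dense in $C(S^2)$, so $\mu_1+\mu_2$ is $q$ times the image of $\dd\gamma_t$ under $t\mapsto yG_t$. This last measure is carried by a curve of finite length. It follows that $\mu_2$ is also singular, and hence $\mu_2=0$.

Integrate the function $p\mapsto p$ against $\mu_2$. Since
\[
\int_0^q\Psi(s,t)\dd s=q\,(y\cdot n)\,nG_t=\frac{q\,(y\cdot n)}{\theta}\,\omega(\Omega_t),
\]
periodicity gives
\begin{equation}\label{eq:cancel}
\int_{[0,T]\setminus E(\eps)}\Omega_t\otimes\dd\gamma_t=0 .
\end{equation}

Finally, differentiate $G_T=e^\Omega$ in $\eps$. Duhamel's formula gives
\[
\int_0^1e^{s\Omega}\Omega'e^{-s\Omega}\dd s=G_T'G_T^{-1}=\int_0^TG_t\Phi(\dd\gamma_t)G_t^{-1}.
\]
Taking the inner product with $\Omega$ yields $\theta\theta'=\int_0^T\langle\Omega_t,\Phi(\dd\gamma_t)\rangle$. By \eqref{eq:cancel}, only $E(\eps)$ contributes. Since $|\Omega_t|=\theta$ and $|\dot\gamma_t|=1$, the bound follows.
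\end{proof}

\subsection{Conjugacy to a line}

\begin{proposition}[Resonant rigidity]\label{prop:rigidity}
If almost every $\Phi:V\to\so$ is balanced, then $g=S_te^vS_t^{-1}$ for some $t\in[0,T]$.
\end{proposition}

\begin{proof}
We may assume that $\gamma$ is nonconstant. By Fubini's theorem, almost every $\Phi$ satisfies $\Phi(\dot\gamma_t)\neq0$ for almost every $t$. Fix a balanced $\Phi$ with this property. We claim that
\begin{equation}\label{eq:rebased}
G_t(\eps)^{-1}G_T(\eps)G_t(\eps)=e^{\eps\Phi(v)}\qquad(\eps\in\C)
\end{equation}
for all $t$ in a set of positive measure.

If $\Omega\equiv0$, then $G_T\equiv I$ and $\Phi(v)=0$, so every $t$ works. Otherwise choose $\eps_0\in(0,\eps_1)$ with $\theta(\eps_0)\neq0$ and $\theta'(\eps_0)\neq0$. There are distinct resonant values $\eps_j\to\eps_0$. By Lemma~\ref{lem:axial}, the measures $|E(\eps_j)|$ are bounded below for large $j$. Hence the set of times lying in infinitely many $E(\eps_j)$ has positive measure.

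Take such a time $t$ with $\Phi(\dot\gamma_t)\neq0$. The analytic function $\eps\mapsto[\Phi(\dot\gamma_t),\Omega_t(\eps)]$ vanishes identically. Thus $\Omega_t(\eps)=\vartheta(\eps)U$, where $U=\Phi(\dot\gamma_t)/|\Phi(\dot\gamma_t)|$ is independent of $\eps$ and $\vartheta(0)=0$. Choose $e\in\C^3\setminus\{0\}$ with $eU=ie$. By analytic continuation, $e$ is an eigenvector of the left side of \eqref{eq:rebased} for all $\eps\in\C$. The eigenvalue is an entire function of exponential type without zeros, and it equals $e^{i\vartheta(\eps)}$ near $0$. By Hadamard's factorisation theorem, $\vartheta$ is linear. Since $\Omega_t(\eps)=\eps\Phi(v)+O(\eps^2)$, we obtain $\Omega_t(\eps)=\eps\Phi(v)$. This proves the claim.

Set $\eps=1$. The closed set
\[
\{(\Phi,t):\Phi(S_t^{-1}gS_te^{-v})=I\}
\]
has positive measure. So for some $t$ its defining equation holds on a set of maps $\Phi$ of positive measure. The equation is real-analytic in $\Phi$, and therefore holds for all $\Phi$. Proposition~\ref{prop:faithful} gives $S_t^{-1}gS_te^{-v}=1$.
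\end{proof}

\section{Growth of the Chen--Strichartz series}\label{sec:growth}

Throughout this section $g\neq1$.

\subsection{The upper bound}

The following estimate is standard in backward error analysis. We include the short proof.

\begin{lemma}\label{lem:upper}
If $f$ is holomorphic near $y_0$, then $|Z_n(f)(y_0)|\leq C^n(n!)^{1/m}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:fliess}, $\phi_{\eps f}(y)-y=O(|\eps|^m)$ uniformly on a complex ball about $y_0$. So there is $c>0$ such that, for $|\eps|\leq cn^{-1/m}$, the first $n$ iterates of $y_0$ stay in that ball. Let $u$ be a coordinate function, and let $\mathcal C$ denote composition with $\phi_{\eps f}$. The function
\[
\eps\longmapsto\sum_{j=1}^n\frac{(-1)^{j-1}}{j}\bigl((\mathcal C-1)^ju\bigr)(y_0)
\]
is holomorphic on that disc. By the binomial theorem it is bounded there by $2^{n+1}\sup|u|$, the supremum being taken over the ball. Its $n$th Taylor coefficient is $(Z_n(f)u)(y_0)$. Apply Cauchy's estimate.
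\end{proof}

\subsection{The first variation}

Fix $\Phi:V\to\so$ and $\xi\in V^*$. For a vector field $W$, put
\[
\dot Z_n(W)=\frac{\mathrm d}{\mathrm d\delta}\Big|_{\delta=0}Z_n(X_\Phi+\delta\,\xi\otimes W).
\]
Let $h\in\cH_N$ with $N\geq1$. Then $\dot Z_n(\Ham(h))$ is a combination of iterated brackets of rotation fields with $\Ham(h)$. It therefore equals $\Ham(L_nh)$ for a linear operator $L_n$ on $\cH_N$.

Differentiate in $\delta$ the identity which says that the composition operator \eqref{eq:fliess} is the exponential of \eqref{eq:CS}. Duhamel's formula, applied to each side, gives
\[
\int_0^1(e^{s\Omega})^*\Bigl(\sum_{n\geq1}\eps^n\dot Z_n(W)\Bigr)\dd s=\eps\int_0^TG_t^*W\,\xi(\dd\gamma_t)
\]
as formal power series in $\eps$. Taking $W=\Ham(h)$, we obtain the formal identity
\begin{equation}\label{eq:variation}
\int_0^1\varrho(e^{s\Omega(\eps)})\dd s\ \sum_{n\geq1}\eps^{n-1}L_nh=K_\xi(\eps)h .
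\end{equation}

\begin{remark}[The linear theorem]\label{rem:linear}
The operator $L_n$ comes from evaluating $l_n$ in the finite-dimensional Lie algebra $\so\ltimes\cH_N$, so $\|L_n\|\leq C_N^n\|l_n\|$. If $R(l)=\infty$, then \eqref{eq:variation} holds as an identity of functions on a disc that is independent of $N$. On weight $j$ the integral on the left acts by $\int_0^1e^{ijs\theta}\dd s$, which vanishes when $0\neq j\theta\in2\pi\Z$. Thus every $\Phi$ satisfies \eqref{eq:R'}, and Proposition~\ref{prop:rigidity} gives $g=S_te^vS_t^{-1}$. This reproves the necessity part of \cite[Theorem~1.1]{Bog}.
\end{remark}

For the rest of this section we make the following assumption.
\begin{quote}
\textbf{(H)} There are numbers $b_n>0$ with $b_n^{1/n}\to0$ such that $|Z_n(f)(0)|\leq b_n(n!)^{1/m_*}$ for all $f$ in the unit ball of the complexification of $\cP_{2,2}$.
\end{quote}

\begin{lemma}\label{lem:Ln}
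Under \textup{(H)}, there is $C$, independent of $n$ and $N$, such that
\[
\|L_nh\|\leq C^{n+N}b_n(n!)^{1/m_*}\|h\|\qquad(h\in\cH_N).
\]
\end{lemma}

\begin{proof}
Write $B_n=b_n(n!)^{1/m_*}$. Since $a_\lambda$ fixes $0$ and has derivative $I$ there,
\[
\dot Z_n(W_{p,\lambda})(0)=\frac{\mathrm d}{\mathrm d\delta}\Big|_{\delta=0}Z_n\bigl(a_{\lambda*}X_\Phi+\delta\,\xi\otimes a_{\lambda*}W_{p,\lambda}\bigr)(0).
\]
Let $|\lambda_1|,|\lambda_2|,|\delta|\leq1$. By Lemma~\ref{lem:generation}(a), the systems on the right lie in a fixed bounded subset of the complexification of $\cP_{2,2}$. Homogeneity, (H) and Cauchy's estimate in $\delta$ bound the expression by $C^nB_n$.

Now apply Cauchy's estimate in $\lambda$, followed by Lemma~\ref{lem:generation}(b) and (c). This gives $|\dot Z_n(W)(0)|\leq C^nB_n$ for every monomial field $W$ of degree less than $n$. Monomials of higher degree contribute nothing at $0$.

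In the chart, $\Ham(h)$ is holomorphic on the polydisc $|y_1|,|y_2|\leq\frac12$ and bounded there by $C^N\|h\|$. Its Taylor coefficients of order less than $n$ are at most $2^nC^N\|h\|$, and there are $O(n^2)$ of them. Hence
\[
|\Ham(L_nh)|\leq C^{n+N}B_n\|h\|
\]
at the north pole. The constant depends only on $\|\Phi\|$ and $\|\xi\|$. By rotating $\Phi$ and $h$, we obtain the same bound at every point of $S^2$. Since $L_nh$ has mean zero, its supremum is at most $\pi$ times that of its gradient.
\end{proof}

\subsection{From small resonant terms to exact identities}

Hypothesis (H) does not make the series in \eqref{eq:variation} converge. We first show that the resonant terms are superexponentially small. We then show that they are values of one holomorphic function, which must vanish.

\begin{proposition}\label{prop:H}
Under \textup{(H)}, every $\Phi$ with $\Phi^{(m_*)}(l_{m_*})\neq0$ is balanced.
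\end{proposition}

\begin{proof}
\emph{Step 1: weight functionals.} We have $\Omega(\eps)=\eps^{m_*}(\Phi^{(m_*)}(l_{m_*})+O(\eps))$. So $\theta$ extends holomorphically near $0$, with
\[
\theta(\eps)=\eps^{m_*}(\theta_0+O(\eps)),\qquad\theta_0>0.
\]
The matrix $\Omega/\theta$ is holomorphic near $0$ and has the simple eigenvalues $0,\pm i$. Choose nonvanishing holomorphic row vectors $e_+(\eps)$ and $e_0(\eps)$ with $e_+\Omega=i\theta e_+$ and $e_0\Omega=0$.

For $H\in\cH_N$ and $1\leq j\leq N$, let $\Lambda_j(H)$ be the coefficient of $x^jw^{N-j}$ in $H(xe_++we_0)$. Then
\[
|\Lambda_j(H)|\leq C^N\|H\|,\qquad\Lambda_j(\varrho(e^{s\Omega})H)=e^{ijs\theta}\Lambda_j(H).
\]
The functional $\Lambda_j$ is nonzero on $\cH_N$, as one sees by testing it on a generic null power. So for small $\eps>0$, $\Lambda_j(H)=0$ exactly when the weight-$j$ part of $H$ vanishes.

Let $\mathcal O$ be a nonempty bounded relatively open subset of the conic
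\[
\{\zeta\in\C^3:\zeta\cdot\zeta=0,\ \zeta\cdot e_+(0)=1\}.
\]
The null cone is irreducible, so the powers $h=(\zeta\cdot y)^N$ with $\zeta\in\mathcal O$ still span $\cH_N$. For such a power,
\begin{equation}\label{eq:coefficient}
\Lambda_j(K_\xi h)=\binom Nj\int_0^TP_t^{\,j}\,Q_t^{N-j}\,\xi(\dd\gamma_t),
\qquad P_t=\zeta\cdot(e_+G_t),\quad Q_t=\zeta\cdot(e_0G_t).
\end{equation}
Here $P_t(\eps)=1+O(\eps)$, uniformly in $t\in[0,T]$ and $\zeta\in\mathcal O$. Choose $\eps_1>0$ so that all these objects are holomorphic for $|\eps|<\eps_1$, with $|P_t-1|<\frac12$ and with $\theta\neq0$ away from the origin.

Fix integers $\kappa\geq1$ and $r\geq0$, and define
\[
J(\eps)=\int_0^T\exp\Bigl(\frac{2\pi\kappa}{\theta(\eps)}\log P_t(\eps)\Bigr)\,Q_t(\eps)^r\,\xi(\dd\gamma_t)\qquad(0<|\eps|<\eps_1).
\]
This function is holomorphic, and its domain does not depend on $\kappa$ or $r$. Whenever $j\theta(\eps)=2\pi\kappa$, it equals the integral in \eqref{eq:coefficient} with $N=j+r$. We shall prove that $J\equiv0$.

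\emph{Step 2: superexponential smallness.} For $\operatorname{Re}\nu$ large, the equation $\theta(\eps)=2\pi\kappa/\nu$ has a holomorphic solution $\eps(\nu)=O(|\nu|^{-1/m_*})$, which is positive for real $\nu$. Fix an integer $M\geq1$. For a large integer $j$, put $\eps_j=\eps(j)$, $N=j+r$ and $h=(\zeta\cdot y)^N$. Consider
\[
\Delta(\eps)=K_\xi(\eps)h-\int_0^1\varrho(e^{s\Omega(\eps)})\dd s\sum_{n=1}^{Mj}\eps^{n-1}L_nh .
\]
By \eqref{eq:variation}, $\Delta$ vanishes to order at least $Mj$ at $0$.

For $|\eps|\leq2\eps_j$, the operators $\varrho(G_t)$ and $\varrho(e^{s\Omega})$ have norm at most $C^N$. For $n\leq Mj$ we also have
\[
(n!)^{1/m_*}(2\eps_j)^{n-1}\leq n\bigl(2n^{1/m_*}\eps_j\bigr)^{n-1}\leq n\,(CM)^{n-1}.
\]
Since $b_n^{1/n}\to0$, Lemma~\ref{lem:Ln} gives $\|\Delta\|\leq C_MC^j$ on this disc. Here $C$ is independent of $M$ and $j$, and $C_M$ is independent of $j$. The Schwarz lemma then gives
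\[
\|\Delta(\eps_j)\|\leq C_MC^j2^{-Mj}.
\]
At $\eps_j$, the functional $\Lambda_j$ annihilates the second term of $\Delta$, because $\int_0^1e^{2\pi i\kappa s}\dd s=0$. By \eqref{eq:coefficient}, $|J(\eps_j)|\leq C_MC^j2^{-Mj}$, after enlarging the constants. Since $M$ is arbitrary, $|J(\eps_j)|^{1/j}\to0$.

\emph{Step 3: vanishing.} The function $F(\nu)=J(\eps(\nu))$ is holomorphic in a right half-plane. Since $\log P_t=O(\eps)$, it satisfies
\[
|F(\nu)|\leq C\exp\bigl(C|\nu|^{1-1/m_*}\bigr).
\]
Step~2 and Lemma~\ref{lem:unique} give $F\equiv0$. Hence $J\equiv0$ on the punctured disc.

This holds for all $\kappa$, $r$, $\xi$ and $\zeta\in\mathcal O$. Therefore \eqref{eq:R'} holds for positive weights at every resonant $\eps\in(0,\eps_1)$. Complex conjugation gives the negative weights.
\end{proof}

\section{Continuous logarithms}\label{sec:continuous}

\begin{proposition}\label{prop:continuous}
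If a map $f\mapsto Y_f$ with the properties listed in Theorem~\ref{thm:nolog} exists, then every $\Phi:V\to\so$ is balanced.
\end{proposition}

\begin{proof}
Write $B_\rho$ for the closed disc of radius $\rho$ about $0$, and let $B=B_{12r}$. For small real $\lambda$ and a system $f$ with $a_{\lambda*}f\in\mathcal U$, put
\[
Y^\lambda_f=a_\lambda^*Y_{a_{\lambda*}f}.
\]
Fix a small $\lambda_0>0$ and shrink $\mathcal U$ to a small open set. We may then assume, for $|\lambda|<\lambda_0$, that $Y_f^\lambda$ is defined on $B_{8r}$, that $|Y_f^\lambda|<r$ and $\|DY_f^\lambda\|<1$ there, and that its time-one map is $\phi_f$ on $B_{5r}$.

We absorb $\eps$ into $\Phi$ and prove \eqref{eq:R} for every sufficiently small $\Phi$ with $0\neq\theta\in2\pi\Q$. Smallness ensures that $a_{\lambda*}X_\Phi\in\mathcal U$, that $\theta<1$, and that trajectories from $B_{3r}$ remain in $B$ for $0\leq t\leq T$. Conjugation by a rotation changes neither $\|\Phi\|$ nor the validity of \eqref{eq:R}. So we may assume that the axis of $\Omega$ passes through the north pole. Then $G_T$ acts in the chart as a rotation about $0$.

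\emph{Step 1: the unperturbed logarithm.} We claim that $Y:=Y^\lambda_{X_\Phi}$ equals $X_\Omega$ on $B_{3r}$.

Consider first a small map $\Phi$ with the same axis for which $\theta/2\pi$ is irrational. A vector field is invariant under its own time-one map. Hence $Y$ is invariant on $B_{4r}$ under an irrational rotation, and so under all rotations. The radial coordinate of a trajectory then solves an autonomous scalar equation. Starting in $B_{3r}$, it returns to its initial value at time one, so it is constant. The angular velocity of $Y$ on each circle is congruent to that of $X_\Omega$ modulo $2\pi$. Both have modulus less than $1$, so they are equal.

In the rational case, the analytic function $\theta(\eps)^2$ along the ray $\eps\Phi$ is nonconstant. Choose $\eps_i\to1$ with irrational angles. Move the corresponding axes to the north pole by rotations tending to $I$. The claim follows from the continuity of $f\mapsto Y_f$.

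\emph{Step 2: quadratic perturbations.} Let $G_T^q=I$, fix $\xi\in V^*$, and define
\[
N_W=\int_0^{qT}G_t^*W\,\xi(\dd\gamma_t)\qquad\text{on }B_{3r}.
\]
Take $W=W_{p,\lambda}$ and $f^\delta=X_\Phi+\delta\,\xi\otimes W$. By Lemma~\ref{lem:generation}(a), $a_{\lambda*}f^\delta\in\mathcal U$ for small $\delta$. Let $\psi^\delta_s$ be the flow of $Y^\lambda_{f^\delta}$. By Step~1 and continuity, $\psi_s^\delta$ converges in $C^1$ to the rotation $e^{s\Omega}$ as $\delta\to0$. This holds near $B_{2r}$, uniformly for $s$ in bounded intervals.

The map $\psi_q^\delta$ is the $q$th iterate of $\phi_{f^\delta}$, and the unperturbed iterate is the identity. Variation of constants gives
\[
\psi_q^\delta(y)=y+\delta N_W(y)+O(\delta^2).
\]
The relation $\psi_s^\delta\circ\psi_q^\delta=\psi_q^\delta\circ\psi_s^\delta$ now reads
\[
\psi_s^\delta\bigl(y+\delta N_W(y)+O(\delta^2)\bigr)-\psi_s^\delta(y)=\delta N_W(\psi_s^\delta(y))+O(\delta^2).
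\]
Divide by $\delta$ and let $\delta\to0$. We find that $N_W$ is invariant under rotations on $B_{2r}$.

\emph{Step 3: all perturbations.} The continuous fields $W$ on $B$ for which $N_W$ has this invariance form a closed linear subspace. It contains $W_{p,\lambda}$ for all small real $\lambda$, and hence all Taylor coefficients of these fields in $\lambda$. By Lemma~\ref{lem:generation}(b) and (c), it contains all polynomial fields. It is therefore the whole space.

Take $W=\Ham(h)$ for a real polynomial $h$ on $S^2$. Then $N_W=\Ham(\xi(M_h))$. So the differential of $\xi(M_h)$ is invariant under rotations near the north pole. The pole is fixed, so $\xi(M_h)$ itself is invariant there. As a polynomial, it is invariant on all of $S^2$. This is \eqref{eq:R}.
\end{proof}

\section{Proof of the classification theorem}\label{sec:proof}

\subsection{The divergence implications}

In this subsection we assume only that
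\begin{equation}\label{eq:notprefix}
g\neq S_te^vS_t^{-1}\qquad\text{for every }t\in[0,T].
\end{equation}
This holds whenever $\gamma$ is not conjugate to a line. It implies that $g\neq1$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
The upper bound is Lemma~\ref{lem:upper}. For the lower bound, translation is a linear automorphism of $\cP_{k,D}$, so we may take $y_0=0$. Suppose that
\[
\bigl(|Z_n(f)(0)|/(n!)^{1/m_*}\bigr)^{1/n}\to0
\]
on a set of positive measure. By Egorov's theorem, the convergence is uniform on a compact set of positive measure. The components of $Z_n(f)(0)$ are polynomials of degree $n$ in $f$. By (E4), the convergence is uniform on the unit ball of the complexification of $\cP_{k,D}$.

Embed $\cP_{2,2}$ in $\cP_{k,D}$ using the first two coordinates. The embedding respects brackets, so (H) holds. The polynomial map $\Phi\mapsto\Phi^{(m_*)}(l_{m_*})$ is nonzero almost everywhere. Thus almost every $\Phi$ is balanced, by Proposition~\ref{prop:H}. Proposition~\ref{prop:rigidity} contradicts \eqref{eq:notprefix}.
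\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
The systems for which \eqref{eq:CS} converges at $y_0$ for some $\eps\neq0$ form the set
\[
\bigcup_{M\geq1}\{f:|Z_n(f)(y_0)|\leq M^n\text{ for all }n\}.
\]
It is null by Theorem~\ref{thm:rate}. It is a countable union of closed null sets, so it is also meagre.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nolog}]
Combine Propositions~\ref{prop:continuous} and~\ref{prop:rigidity} with \eqref{eq:notprefix}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:splitting}]
The method is the solution map along a planar path $\gamma$ with steps parallel to the axes and increment $v=(1,1)$. Thus $m=m_*=1$, and it remains to check \eqref{eq:notprefix}.

Suppose that $S_t^{-1}gS_t=e^v$. The left side is the signature of a path $\beta$ that starts at $0$ and has finitely many steps parallel to the axes. Choose a nonzero polynomial $P\geq0$ that vanishes at the first coordinates of all its vertical steps. Then $\int P(\beta^1)\dd\beta^2=0$. This integral is a linear function of the signature, so it also equals $\int_0^1P(s)\dd s>0$, a contradiction.
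\end{proof}

\subsection{The converse implication}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Let $g=ae^va^{-1}$ with $a=S(\alpha)$, so that $l=ava^{-1}$. Extend $f$ holomorphically, and let $\chi_\eps$ be the solution map of $\eps f$ along $\alpha$. Near $(0,y_0)$, both $\chi_\eps$ and its inverse are holomorphic in $(\eps,y)$. By \eqref{eq:fliess} for $\alpha$, the series \eqref{eq:CS} is the Taylor series of the holomorphic vector field
\[
\eps\,\chi_\eps^*f(v).
\]
It therefore converges uniformly near $y_0$ for small $|\eps|$. The time-one map of this field is holomorphic in $\eps$ and has the same Taylor series as $\phi_{\eps f}$. The two maps are equal.
\end{proof}

\section{Conclusion}

The paths with entire logarithmic signature are exactly those for which the Chen--Strichartz series converges on all small analytic equations. For any other bounded-variation path, the radius of convergence is positive on linear equations and zero on almost every nonlinear polynomial equation in dimension at least two. Both rigidity statements come from the single identity \eqref{eq:R}.

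Some cases are not settled here. Lemma~\ref{lem:axial} uses the fact that a rectifiable curve is negligible in a surface, so it covers neither scalar equations of degree at least three nor general rough paths. The two exponents in Theorem~\ref{thm:rate} do not match for loops with $m<m_*$. Finally, Theorem~\ref{thm:nolog} concerns families of generators. It does not say which individual solution maps embed in a flow.

\appendix

\section{Two lemmas on the half-plane}

Both lemmas are of a classical kind. We give proofs for completeness.

\begin{lemma}\label{lem:halfplane}
Let $u$ be continuous on the closed upper half-plane, subharmonic in its interior and zero on $\R$. Suppose that $0\leq u(z)\leq c|z|$. Then there is $\tau\in[0,2c]$ such that $u(z)\leq\tau\operatorname{Im}z$, and $u(re^{i\vartheta})/r\to\tau\sin\vartheta$ in measure on $(0,\pi)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
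Put
\[
\mu(r)=\frac2{\pi r}\int_0^\pi u(re^{i\vartheta})\sin\vartheta\dd\vartheta,
\qquad\tau=\liminf_{r\to\infty}\mu(r)\leq2c.
\]
For fixed $z$, the Poisson kernel of the half-disc of radius $r$, on its circular boundary, is
\[
\frac{r^2-|z|^2}{2\pi}\left(\frac1{|re^{i\vartheta}-z|^2}-\frac1{|re^{i\vartheta}-\bar z|^2}\right)
=(1+o(1))\,\frac{2\operatorname{Im}z\,\sin\vartheta}{\pi r},
\]
uniformly in $\vartheta$. Hence $u(z)\leq(1+o(1))\mu(r)\operatorname{Im}z$, and so $u(z)\leq\tau\operatorname{Im}z$. This in turn gives $\mu(r)\leq\tau$ for all $r$, so $\mu(r)\to\tau$. The nonnegative function $(\tau\sin\vartheta-u(re^{i\vartheta})/r)\sin\vartheta$ therefore has integral tending to zero.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $F$ be holomorphic in a right half-plane, with $|F(\nu)|\leq C\exp(C|\nu|^\sigma)$ for some $\sigma\in[0,1)$. If $|F(j)|^{1/j}\to0$ along the integers, then $F\equiv0$.
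\end{lemma}

\begin{proof}
Translate by an integer and multiply by a constant multiple of $\exp(-C'\nu^\sigma)$. We may then assume that $|F|\leq1$ on $\operatorname{Re}\nu>0$.

Fix an integer $M\geq2$. For a large integer $R$, let $\mathcal J=\{R,\dots,MR\}$ and $n=(M-1)R$. Put
\[
\beta_p(\nu)=\frac{\nu-p}{\nu+p},\qquad\Pi_j=\prod_{p\in\mathcal J\setminus\{j\}}\beta_p\qquad(j\in\mathcal J).
\]
Then $|\Pi_j|\leq1$ on the half-plane, and
\[
|\Pi_j(j)|\geq\frac{(j-R)!\,(MR-j)!}{(2MR)^n}\geq\frac{n!}{(4MR)^n}\geq(8e)^{-n}.
\]
Hence $P=\sum_{j\in\mathcal J}F(j)\Pi_j/\Pi_j(j)$ satisfies $\sup|P|\to0$ as $R\to\infty$. Since $F-P$ vanishes on $\mathcal J$, the Schwarz lemma gives
\[
|F-P|\leq(1+\sup|P|)\prod_{p\in\mathcal J}|\beta_p|.
\]
For real $\nu>0$, the product tends to $M^{-2\nu}$ as $R\to\infty$. Thus $|F(\nu)|\leq M^{-2\nu}$ for every $M$. So $F$ vanishes on the positive axis, and hence identically.
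\end{proof}

\end{document}
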